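# The tensor product of permutative categories can be made strict except for its unit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gurski, Johnson and Osorno proved that permutative categories form a closed symmetric monoidal bicategory. Its associator, unit constraints and tensor–hom adjunction are only equivalences. We construct a biequivalent model in which the tensor product is a strictly associative 2-functor, the symmetry satisfies its axioms as equalities, and the tensor–hom adjunction is an isomorphism of categories. Only the unit remains weak. We prove that no model with a 2-functorial tensor product has a strict unit, and that the change of model is necessary. The strictification extends to every closed symmetric monoidal bicategory.

## 1. Introduction

Let $\mathbf{Perm}$ be the 2-category of small permutative categories, strong symmetric monoidal functors and monoidal transformations. Let $S$ be the free permutative category on one object $1$.

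### Known results

Gurski, Johnson and Osorno [GJO] proved that $\mathbf{Perm}$ is closed symmetric monoidal as a bicategory, with unit $S$. Related constructions are due to Hyland–Power [HP], Bourke [Bo] and Gepner–Groth–Nikolaus [GGN]. In [GJO] the tensor product is a 2-functor and most coherence modifications are identities, but the associator is not invertible.

The strongest general strictification theorem that I know is due to Schommer-Pries [SP], improving on Gurski–Osorno [GO]. It replaces any symmetric monoidal bicategory by a quasistrict one, also called a permutative Gray monoid [Ba, GJO2]. This makes associativity and the unit strict. However, the tensor product ceases to be a 2-functor, and the adjunction stays weak.

Strict closed structures exist on larger categories, such as multicategories [EM2], but they do not restrict to $\mathbf{Perm}$. Elmendorf and Mandell observed that permutative categories themselves do not appear to carry one [EM1, p. 166].

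### New results

**Definition.** An *almost strict* symmetric monoidal 2-category consists of:

* a full sub-2-category $\mathcal K$, closed under $\otimes$, of a $\mathbf{Cat}$-enriched symmetric monoidal category $(\mathcal V,\otimes,\mathbb 1,\sigma)$;
* an object $I\in\mathcal K$ and a 1-cell $u:\mathbb 1\to I$ such that $\ell_A=u\otimes A:A\to I\otimes A$ is an equivalence for all $A\in\mathcal K$.

It is *strictly associative* if the associativity and unit isomorphisms of $\mathcal V$ are identities. It is *strictly closed* if there are 2-natural isomorphisms of categories
$$\mathcal K(A\otimes B,C)\cong\mathcal K(A,[B,C]).$$

The object $\mathbb 1$ need not lie in $\mathcal K$. It only serves to write down the unit constraints $\ell_A$ and $r_A=A\otimes u$. These are 2-natural and satisfy the unit axioms as equalities. Thus $\mathcal K$ satisfies every axiom of a $\mathbf{Cat}$-enriched symmetric monoidal category, except that $\ell$ and $r$ are equivalences instead of isomorphisms.

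**Theorem A.** *The symmetric monoidal bicategory $(\mathbf{Perm},\otimes,S)$ of [GJO] is symmetric monoidally biequivalent to an almost strict one that is strictly associative and strictly closed.*

| | [GJO] | [GJO] with [SP] | Theorem A |
|---|---|---|---|
| tensor product | 2-functor | pseudofunctor | 2-functor |
| associator | equivalence | identity | identity |
| tensor–hom adjunction | equivalence | equivalence | isomorphism |
| unit constraints | equivalences | identities | equivalences |

Theorem A is optimal in two respects.

**Theorem B.**

1. *Let $\mathcal C$ be any 2-category biequivalent to $\mathbf{Perm}$. Let $\boxtimes:\mathcal C\times\mathcal C\to\mathcal C$ be a 2-functor such that each $-\boxtimes B$ preserves finite bicategorical coproducts. Then there is no object $I$ with 2-natural isomorphisms $I\boxtimes A\cong A\cong A\boxtimes I$. In particular, $\mathcal C$ has no closed $\mathbf{Cat}$-enriched monoidal structure.*
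2. *No 2-functor $\mathbf{Perm}\to\mathbf{Perm}$ pseudonaturally equivalent to $-\otimes(S\times S)$ has a right 2-adjoint. So the tensor product cannot be made strictly closed on $\mathbf{Perm}$ itself.*

The first step towards Theorem A is an explicit model. It also improves the distributivity equivalence of [GJO] to an isomorphism.

**Theorem C.** *There is a locally small almost strict $(\mathcal K,\boxtimes)$ that is symmetric monoidally biequivalent to $(\mathbf{Perm},\otimes)$ and contains $\mathbf{Perm}$ as a biequivalent sub-2-category. It has strict finite products, and each $-\boxtimes B$ preserves them up to isomorphism.*

A less explicit first step gives a general coherence theorem.

**Theorem D.** *Every symmetric monoidal bicategory is symmetric monoidally biequivalent to a strictly associative almost strict one. If the bicategory is closed, the model can be chosen strictly closed.*

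Theorem D is a symmetric monoidal analogue of Simpson's weak-unit conjecture [Si]. The closest earlier result I know is due to Joyal and Kock [JK]. They realize every braided monoidal category as the endomorphisms of a weak unit in an otherwise strict monoidal 2-category.

### Sources of ideas

Section 3 uses Girard's coherence spaces [Gi], together with the idea of adding only disjointly supported objects, as in Schwede's parsummable categories (see [Le]). Section 4 adapts Joyal and Kock's use of string diagrams without floating components. Section 5 uses hierarchical string diagrams (see [AGSZ]) and the Scott–Hayashi device of splitting idempotents to obtain an adjunction [Ha].

We use choice freely. The hom-categories built in Sections 4 and 5 may lie in a larger universe, although they are equivalent to the original ones.

## 2. Preliminaries

### 2.1. Almost strict structures as symmetric monoidal bicategories

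By Mac Lane's strictification, which replaces objects by words, we may always assume strict associativity. Choose an adjoint inverse $l$ of $\ell$, with counit $\varepsilon:l\ell\Rightarrow1$. In the notation of [GJO, Appendix A], put $\mu=1\otimes\varepsilon$. Let $\lambda:l_A\otimes B\Rightarrow l_{A\otimes B}$ be the unique 2-cell satisfying
$$\varepsilon_{A\otimes B}\circ(\lambda*\ell_{A\otimes B})=\varepsilon_A\otimes B.$$
Take all other modifications to be identities. The left normalization axiom is this equation tensored with an object, and the other axioms are trivial.

Here $\mu$ and $\lambda$ are mates of identities. In other words, all modifications are identities when written in terms of $\ell$ and $r$.

### 2.2. Covers and quotients

A *cover* is a 2-functor that is surjective on objects and, on each hom-category, is surjective on objects and fully faithful. A symmetric monoidal structure lifts along a cover. Indeed, choose any lifts of the required objects and 1-cells. The 2-cells then lift uniquely, and the axioms hold by faithfulness.

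A *thin congruence* on a 2-category $\mathcal D$ is a class $\mathcal T$ of invertible 2-cells such that:

* $\mathcal T$ contains the identities and is closed under inverses and both compositions;
* there is at most one member of $\mathcal T$ from any 1-cell to any other.

The quotient $\mathcal D/\mathcal T$ identifies 1-cells joined by a member of $\mathcal T$. It identifies a 2-cell $\alpha$ with $t'\alpha t$ for $t,t'\in\mathcal T$. By thinness, $\mathcal D\to\mathcal D/\mathcal T$ is a cover. If $\mathcal D$ is symmetric monoidal and $\otimes$ preserves $\mathcal T$, then the structure descends, because the constraint 2-cells are natural.

In both situations the cover is a strict symmetric monoidal biequivalence.

We obtain thin congruences from the coherent form of Newman's lemma, which goes back to Squier [SOK].

**Lemma 1.** *Suppose given a family of invertible 2-cells, called steps, with no infinite sequence of consecutive steps. Suppose that any two steps with the same source extend to sequences of steps with the same target and the same composite. Then any two parallel composites of steps and their inverses are equal.*

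*Proof.* We show by Noetherian induction that all maximal sequences starting at a 1-cell $d$ have the same target and the same composite $n_d$. Given two such sequences, with first steps $s$ and $s'$, join $s$ and $s'$ as in the hypothesis and continue to a maximal sequence. Then apply the induction hypothesis to the targets of $s$ and $s'$.

Consequently every step $d\Rightarrow d'$ equals $n_{d'}^{-1}n_d$. So does every zigzag of steps from $d$ to $d'$. ∎

## 3. An explicit model

### 3.1. Facts from [GJO]

We use the following results.

**(G1)** (§§4–5) The tensor product is a 2-functor. Objects of $A\otimes B$ are finite sums of symbols $a.b$, and $(a,b)\mapsto a.b$ is a bilinear map. The functor $F\otimes G$ is strict and carries this bilinear map to $(a,b)\mapsto Fa.Gb$. Also $(\alpha\otimes\alpha')_{a.b}=\alpha_a.\alpha'_b$.

**(G2)** (§§6, 14) Each $-\otimes B$ has a right biadjoint. Finite products in $\mathbf{Perm}$ are also bicategorical coproducts.

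**(G3)** (§§9–12) The associator $\mathfrak a$ and symmetry $\mathfrak b$ are 2-natural equivalences with strict components. The pentagon, the hexagon and $\mathfrak b^2=1$ hold as equalities. Their defining formulas carry $(a.b).c$ to $a.(b.c)$ and $a.b$ to $b.a$, together with the monoidal constraints in each variable.

**(G4)** (§§8–12) The unit constraints $L^\bullet=1.(-)$ and $R^\bullet=(-).1$ are 2-natural equivalences. Consider monomials, such as $(a.1).b$, whose entries in the unit factors $S$ equal $1$. On these monomials all coherence modifications have identity components, and so do the units and counits of the structural adjoint equivalences.

We write $\sum_{i\in I}a_i$ for a sum over an unordered finite set, suppressing the canonical reordering isomorphisms. Formally, a morphism out of such a sum is a compatible family of morphisms, one for each ordering of $I$.

A strong functor has constraints $F_I:\sum Fa_i\to F(\sum a_i)$. Bilinearity gives natural isomorphisms
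$$\delta_{I,J}:\sum_{I\times J}a_i.b_j\longrightarrow\Big(\sum_Ia_i\Big).\Big(\sum_Jb_j\Big),$$
obtained by collecting one variable at a time. The bilinearity axioms say that the constraints in one variable are monoidal transformations in the other. Hence the order of collection is irrelevant, including when $I$ or $J$ is empty. Coherence for symmetric monoidal functors, (G1) and (G3) now give, respectively,
$$\delta_{\coprod I_i,\coprod J_j}=\delta_{I,J}\circ\sum_{i,j}\delta_{I_i,J_j},\tag{1}$$
$$(F\otimes G)(\delta_{I,J})=(F_I.G_J)\,\delta_{I,J},\tag{2}$$
$$\mathfrak b(\delta_{I,J})=\delta_{J,I},\qquad \mathfrak a\big((\delta_{I,J}.1)\,\delta_{I\times J,K}\big)=(1.\delta_{J,K})\,\delta_{I,J\times K}.\tag{3}$$
In the last equation, both sides collect the third variable, then the second, then the first.

### 3.2. Graphs

A *graph* is a set with a symmetric irreflexive relation $\perp$ that admits a proper colouring by countably many colours. A *clique* is a finite, possibly empty, set of pairwise adjacent vertices.

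A *map* $\varphi:X\to Y$ assigns a clique $\varphi(x)$ to each vertex $x$. We require that if $x\perp x'$, then every vertex of $\varphi(x)$ is adjacent to every vertex of $\varphi(x')$. Maps compose by
$$(\psi\varphi)(x)=\bigcup_{y\in\varphi(x)}\psi(y).$$
This composition is strictly associative. The union is always disjoint, by irreflexivity.

Let $X*Y$ have vertex set $X\times Y$, with $(x,y)\perp(x',y')$ if $x\perp x'$ or $y\perp y'$. Pairs of colours give a countable colouring. Put $(\varphi*\psi)(x,y)=\varphi(x)\times\psi(y)$. This makes graphs a symmetric monoidal category, with the one-vertex graph as unit.

### 3.3. Frames

A *framed category* is a permutative category $A$ with a graph $X$ and a label $[x]\in A$ for each vertex $x$. We require every object of $A$ to be isomorphic to a finite sum of labels.

A *framed functor* $(F,\varphi,\theta):(A,X)\to(B,Y)$ consists of a strong symmetric monoidal functor $F$, a graph map $\varphi$, and isomorphisms
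$$\theta_x:\sum_{y\in\varphi(x)}[y]\longrightarrow F[x].$$
Its composite with a subsequent $(G,\psi,\kappa)$ consists of $GF$, $\psi\varphi$ and the isomorphisms
$$G(\theta_x)\circ G_{\varphi(x)}\circ\sum_{y\in\varphi(x)}\kappa_y.\tag{4}$$
Composition is associative and unital, because the constraints $G_I$ are natural and compatible with iterated sums and with composition of functors. A 2-cell is any monoidal transformation between the underlying functors. This defines a 2-category $\mathcal F$.

Call a 2-cell $\alpha:(F,\varphi,\theta)\Rightarrow(F',\varphi',\theta')$ *trivial* if it is invertible, $\varphi=\varphi'$, and $\alpha_{[x]}\theta_x=\theta'_x$ for all $x$. Trivial 2-cells are closed under whiskering, by (4) and monoidal naturality. A monoidal transformation is determined by its components on labels. So trivial 2-cells form a thin congruence. Let $\overline{\mathcal F}$ be the quotient.

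**Lemma 2.** *If $F$ is an equivalence and $\varphi$ is an isomorphism of graphs, then $(F,\varphi,\theta)$ is an isomorphism in $\overline{\mathcal F}$.*

*Proof.* Choose a monoidal adjoint equivalence with $\eta:1\Rightarrow GF$ and $\epsilon:FG\Rightarrow1$. Frame $G$ by $\varphi^{-1}$ and $\kappa_{\varphi x}=G(\theta_x)^{-1}\eta_{[x]}$. Then $G(\theta_x)\kappa_{\varphi x}=\eta_{[x]}$, so $\eta$ is trivial. Naturality and the triangle identity give $\epsilon_{[\varphi x]}F(\kappa_{\varphi x})\theta_x=1$, so $\epsilon$ is trivial. ∎

Define $(A,X)\boxtimes(B,Y)=(A\otimes B,X*Y)$, with labels $[x].[y]$. These generate by (G1) and distributivity. On 1-cells put
$$(F,\varphi,\theta)\boxtimes(G,\psi,\kappa)=\big(F\otimes G,\ \varphi*\psi,\ (\theta_x.\kappa_y)\,\delta_{\varphi(x),\psi(y)}\big).$$
On 2-cells use $\otimes$. Let $\mathbb 1$ be $S$ framed by a single vertex with label $1$.

**Proposition 3.** *$(\overline{\mathcal F},\boxtimes,\mathbb 1)$ is a $\mathbf{Cat}$-enriched symmetric monoidal category.*

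*Proof.* Identities are clearly preserved. For composition, take subsequent framed functors $(F',\varphi',\theta')$ and $(G',\psi',\kappa')$. Write $I=\varphi(x)$, $J=\psi(y)$, $I_i=\varphi'(i)$ and $J_j=\psi'(j)$. The composite of the two tensor products has framing isomorphism
$$(F'\otimes G')\big((\theta_x.\kappa_y)\delta_{I,J}\big)\circ\sum_{i,j}(\theta'_i.\kappa'_j)\,\delta_{I_i,J_j}.$$
By (2), naturality of $\delta$, and (1), this equals
$$\Big(\big(F'\theta_x\circ F'_I\circ\textstyle\sum\theta'_i\big).\big(G'\kappa_y\circ G'_J\circ\sum\kappa'_j\big)\Big)\circ\delta_{\coprod I_i,\coprod J_j}.$$
That is the framing of the tensor product of the composites. So $\boxtimes$ is a 2-functor on $\mathcal F$. It preserves trivial 2-cells by (G1), and therefore descends to $\overline{\mathcal F}$.

Frame $\mathfrak a,\mathfrak b,L^\bullet,R^\bullet$ by the canonical graph isomorphisms, with $\theta=1$. Equation (3) shows that $\mathfrak a$ and $\mathfrak b$ are 2-natural for framed functors. So are $L^\bullet$ and $R^\bullet$, since their monoidal constraints are the maps $\delta$ with one index set a singleton. By Lemma 2, all four are isomorphisms in $\overline{\mathcal F}$.

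The pentagon, hexagon and symmetry axioms hold by (G3). By (G4), the mate of the middle unit modification is an isomorphism $\mathfrak a(R^\bullet\otimes1)\cong1\otimes L^\bullet$ with identity components on labels. It is therefore trivial, which proves the triangle axiom. ∎

### 3.4. Ample frames

Not every functor into a framed category can be framed. We therefore restrict to frames with enough room.

Call $(A,X)$ *ample* if there are subsets $X_0,X_1,\ldots$ of $X$ such that:

* for $i\ne j$, every vertex of $X_i$ is adjacent to every vertex of $X_j$;
* for each $i$, every object of $A$ is isomorphic to the sum of the labels of a clique in $X_i$.

**Lemma 4.** *Let $(A,X)$ be ample and let $(B,Y)$ be any framed category.*

1. *Every strong functor $F:B\to A$ underlies a framed functor.*
2. *$(A,X)\boxtimes(B,Y)$ is ample.*

*Proof.* For (1), choose a proper colouring $c:Y\to\mathbb N$. For each $y$, choose a clique $\varphi(y)\subset X_{c(y)}$ and an isomorphism from its sum to $F[y]$.

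For (2), reindex the sets $X_i$ as $X_{i,k}$ with $(i,k)\in\mathbb N^2$. Put $Z_i=\bigcup_kX_{i,k}\times Y$. Vertices in different $Z_i$ are adjacent. Every object of $A\otimes B$ is isomorphic to a sum $\sum_{k<n}a_k.[y_k]$. Choose cliques $c_k\subset X_{i,k}$ with sums isomorphic to $a_k$. Then $\bigcup_k c_k\times\{y_k\}$ is a clique in $Z_i$ with the required sum. ∎

**Proof of Theorem C.** Let $\mathcal K\subset\overline{\mathcal F}$ and $\mathcal F^{a}\subset\mathcal F$ be the full sub-2-categories of ample objects. They are locally small and closed under $\boxtimes$.

For a permutative category $A$, let $NA$ have vertices $(i,a)\in\mathbb N\times\operatorname{Ob}A$. The label of $(i,a)$ is $a$, and $(i,a)\perp(j,b)$ exactly when $i\ne j$. This frame is ample. Frame a functor $F$ by $(i,a)\mapsto\{(i,Fa)\}$ and $\theta=1$. This defines a 2-functor $N:\mathbf{Perm}\to\mathcal K$ that is injective on objects and on 1-cells.

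By Lemma 4(1), we have two covers
$$\mathbf{Perm}\longleftarrow\mathcal F^{a}\longrightarrow\mathcal K.$$
It follows that $N$ is a biequivalence.

Let $u:\mathbb 1\to NS$ be the identity functor, framed by the vertex $(0,1)$. For ample $A$, the 1-cell $\ell_A$ lies over $L^\bullet$, so it is an equivalence. Thus $\mathcal K$ is almost strict.

Lift the structure of [GJO] to $\mathcal F^a$, using the lifts already specified, and descend it to $\mathcal K$ as in §2.2. By taking mates, write its modifications in terms of $\mathfrak a,\mathfrak b,\ell,r$. Each then joins two framed functors with the same graph map and with $\theta=1$. By (G4) it has identity components on labels, so it is trivial and becomes an identity in $\mathcal K$. The descended structure is therefore our almost strict structure. This proves the symmetric monoidal biequivalence.

The product of $(A,X)$ and $(A',X')$ is $A\times A'$ framed by the join $X\vee X'$. This is the disjoint union with all edges between $X$ and $X'$ added, and its labels are $([x],0)$ and $(0,[x'])$. A clique in the join is a pair of cliques. Hence framed functors into it, 2-cells and trivial 2-cells are all given by pairs. The sets $X_i\cup X'_i$ show that it is ample. The terminal object is the trivial category $0$ with the empty graph.

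Finally, the comparison maps
$$(A\times A')\boxtimes B\to(A\boxtimes B)\times(A'\boxtimes B),\qquad0\boxtimes B\to0$$
are isomorphisms on graphs. Their underlying functors are equivalences by (G2). Lemma 2 makes them isomorphisms. ∎

By Lemma 4(1), this model also has the following property, with $\mathcal V=\overline{\mathcal F}$ and $I=NS$:
$$u^*:\mathcal V(I,A)\to\mathcal V(\mathbb 1,A)\text{ is an equivalence for all }A\in\mathcal K.\tag{U}$$

## 4. Arbitrary symmetric monoidal bicategories

A *signature* consists of types and boxes, each box having an input word and an output word of types. A *diagram* is a finite acyclic graph of boxes and typed wires, taken up to isomorphism. It has ordered inputs and outputs, and each port is used exactly once. Diagrams are the morphisms of the free permutative category on the signature [JS].

In all our signatures, **every box has at least one output**.

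**Lemma 5.** *An automorphism of the graph of a diagram that preserves box labels and ports, and fixes the outputs, is the identity.*

*Proof.* If a wire is fixed, so is the box producing it, and so are all wires at that box. Every box and wire lies on a directed path to an output. ∎

**Proposition 6.** *Every symmetric monoidal bicategory is symmetric monoidally biequivalent to a strictly associative almost strict one satisfying (U).*

*Proof.* By [SP] (see also [Ba, GJO2]), we may start with a quasistrict symmetric monoidal 2-category $\mathcal G$. This has the following structure.

* There are strictly associative and unital 2-functors $A\otimes-$ and $-\otimes A$.
* There are invertible interchangers $\Sigma_{f,g}:(f\otimes1)(1\otimes g)\Rightarrow(1\otimes g)(f\otimes1)$. They are natural in $f$ and $g$, and compatible with composition and with tensoring by objects.
* The symmetries $\sigma$ satisfy the permutative axioms as equalities and are 2-natural in each variable separately. They carry $\Sigma_{f,g}$ to $\Sigma_{g,f}^{-1}$. The cells $\Sigma_{f,\sigma}$ and $\Sigma_{\sigma,f}$ are identities.

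*Ordered diagrams.* Take the objects of $\mathcal G$ as types, and write $|A|$ for the tensor product of a word $A$. Introduce a box $A\to B$ for every 1-cell $|A|\to|B|$ with $B$ nonempty.

An *ordered diagram* is a diagram with a linear order on its boxes in which all wires run forward. It can be written as
$$\pi_n(c_n\otimes1)\pi_{n-1}\cdots(c_1\otimes1)\pi_0,$$
with boxes $c_i$ and permutations $\pi_i$. The only ambiguity is the order of the wires bypassing each box. Since $\Sigma_{f,\sigma}=1$ and $\Sigma$ is natural, permutations commute with 1-cells and 2-cells in other tensor factors. So an ordered diagram $d$ has a well-defined value $|d|$ in $\mathcal G$. Naturality of $\sigma$ shows that values respect tensoring by objects.

Let $\mathcal D$ have words as objects and ordered diagrams as 1-cells. Its 2-cells $d\Rightarrow d'$ are the 2-cells $|d|\Rightarrow|d'|$. It is quasistrict, with interchangers taken from $\mathcal G$. Its full sub-2-category of nonempty words covers $\mathcal G$.

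*Exchanges.* If two consecutive boxes are not joined by a wire, a whiskered interchanger transposes them in the order. Call this 2-cell an *exchange*. As above, it is independent of the order of the bypassing wires. The reverse exchange is its inverse, since $\sigma$ carries $\Sigma_{f,g}$ to $\Sigma_{g,f}^{-1}$.

Let $\mathcal T$ consist of the composites of exchanges. It is closed under whiskering and under tensoring by objects. It contains every $\Sigma_{d,d'}$, as one sees by decomposing $d$ and $d'$ into boxes and permutations.

*Thinness.* By Lemma 5, the ordered diagrams over a fixed diagram correspond bijectively to the admissible orders on its boxes. Fix one such order, and call an exchange a step if it removes an inversion relative to that order. Every exchange is a step or the inverse of one, and sequences of steps terminate.

Consider two distinct steps with the same source. If they involve disjoint pairs of boxes, they commute. Otherwise they involve three consecutive boxes $c,c',c''$ that are pairwise inverted, and hence pairwise not joined by wires. The two ways of reversing these three boxes agree, by naturality of $\Sigma_{c,-}$ with respect to $\Sigma_{c',c''}$. By Lemma 1, $\mathcal T$ is a thin congruence.

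*The quotient.* All interchangers in $\mathcal V=\mathcal D/\mathcal T$ are identities. So $\mathcal V$ is a $\mathbf{Cat}$-enriched permutative category, whose unit is the empty word.

Let $\mathcal K$ consist of the nonempty words. Let $I$ be the one-letter word on the unit of $\mathcal G$, and let $u:\varnothing\to I$ be the box labelled by the identity. Each $u\otimes A$ has value an identity, so it is an equivalence for nonempty $A$. Property (U) holds because both hom-categories in it are equivalent to the same hom-category of $\mathcal G$.

The lifted constraint 2-cells are identities or whiskered interchangers. This includes the naturality cells of $u\otimes-$ and $-\otimes u$. They all become identities in $\mathcal K$, so §2.2 gives the symmetric monoidal biequivalence. ∎

## 5. Making the adjunction strict

**Proposition 7.** *Let $\mathcal K\subset\mathcal V$ be almost strict, satisfy (U), and be closed as a bicategory. Then $\mathcal K$ is symmetric monoidally biequivalent to an almost strict 2-category that is strictly associative and strictly closed.*

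Closedness as a bicategory is invariant under monoidal biequivalence. So Theorem C and Proposition 7 prove **Theorem A**, and Propositions 6 and 7 prove **Theorem D**.

*Proof.* We may assume strict associativity. For $B,C\in\mathcal K$, choose an internal hom $H(B,C)$ with evaluation $e$. The functor
$$\mathcal V(A,H(B,C))\to\mathcal V(A\otimes B,C),\qquad f\mapsto e(f\otimes1),$$
is an equivalence for $A\in\mathcal K$. By (U) it is also an equivalence for $A=\mathbb 1$.

**Step 1: syntax.** Define types recursively. Every object of $\mathcal K$ is a type, and there is a type $[B,C]$ for every pair of nonempty words $B,C$ of types. Put $|[B,C]|=H(|B|,|C|)$, and extend $|-|$ to words by tensor product. There are three kinds of boxes:

* a *constant* $A\to B$ for each 1-cell $f:|A|\to|B|$ with $B$ nonempty, whose value is $f$;
* an *evaluation* $\mathrm{ev}:[B,C]\,B\to C$, whose value is $e$;
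* *abstractions* $\Lambda(d):A\to[B,C]$, whose *bodies* are diagrams $d:AB\to C$. Here $A$ may be empty.

Abstractions are introduced by induction on nesting depth, as follows. By Lemma 5, permutations of the inputs $A$ act freely on bodies. Choose one body $d$ in each orbit and introduce a box $\Lambda(d)$ for it. Choose a value for this box, together with an invertible 2-cell
$$\beta_d:e(|\Lambda(d)|\otimes1)\Rightarrow|d|.$$
For the other bodies in the orbit, put $\Lambda(d(\pi\otimes1))=\Lambda(d)\pi$, and define $\beta$ by whiskering. Freeness makes this unambiguous.

Let $\mathcal D$ now have words as objects, unordered diagrams as 1-cells, and 2-cells of $\mathcal V$ between their values as 2-cells. It is a $\mathbf{Cat}$-enriched permutative category. Its nonempty words, with the constant labelled $u$, form an almost strict cover of $\mathcal K$.

Write $f^\flat=\mathrm{ev}(f\otimes1)$. Then
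$$(-)^\flat:\mathcal D(A,[B,C])\to\mathcal D(AB,C)$$
is an equivalence. For a diagram of the form $E=\Lambda(d)g$, put
$$E^\circ=d(g\otimes1),\qquad\beta_E=\beta_d*(g\otimes1):E^\flat\Rightarrow E^\circ.$$
For a 2-cell $\gamma:E\Rightarrow E'$ between two such diagrams, define $\gamma^\circ:E^\circ\Rightarrow E'^\circ$ by
$$\gamma^\circ\,\beta_E=\beta_{E'}\,\gamma^\flat.\tag{5}$$
The assignment $\gamma\mapsto\gamma^\circ$ is functorial and bijective on 2-cells.

**Step 2: rewriting.** A *step* is an application, within a diagram, of one of the following rules.

* **(β)** $\Lambda(d)^\flat\Rightarrow d$, with 2-cell $\beta_d$.
* **(ν)** $E\Rightarrow\Lambda(E^\circ)$, where $E=\Lambda(d)(c\otimes1)$ and $c$ is a single box. Its 2-cell is determined by $\gamma^\circ=1$. This moves $c$ into the body.
* **(ξ)** $\Lambda(d)\Rightarrow\Lambda(d')$, for a step $s:d\Rightarrow d'$. Its 2-cell is determined by $\gamma^\circ=s$.

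These rules are compatible with permutations of inputs.

The *site* of a step consists of the one or two outermost boxes on the left side of its rule. In a two-box site, all outputs of the lower box enter the upper box. Call the upper box, or the only box, the *top* of the site.

Consider a set of boxes in which the outputs of every box but one stay within the set. Every box in the set then leads to the exceptional one, so the set can be merged into a single box without creating a cycle. In particular, sites are subdiagrams.

The 2-cells of $\mathcal D$ form a permutative category under horizontal composition and $\otimes$. By [JS], a 2-cell placed at a subdiagram therefore determines a unique 2-cell of the whole diagram. So steps are well-defined invertible 2-cells. They are closed under whiskering and under tensoring by diagrams.

Sequences of steps terminate. Let $n$ count boxes at all depths. Rule (β), applied at any depth, decreases $n$. Rule (ν), applied at any depth, preserves $n$ and increases the sum of the depths of the boxes, which is at most $n^2$.

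**Step 3: coherence.** We verify the remaining hypothesis of Lemma 1 by induction on nesting depth. Let $s_1,s_2$ be distinct steps with the same source.

If their sites are disjoint, merge each site into a box. The steps then commute, by the interchange law.

Suppose the sites overlap. They cannot share a lower box, since that box determines the step. So either they have the same top, or the top of one is the lower box of the other. Their union is a subdiagram with a highest box $b$, and we may work within it. There are three cases.

*(i) Both steps are (ξ) at $b$.* Join the two steps in the body by induction, and apply (ξ) to the resulting sequences.

*(ii) The box $b$ is an evaluation.* One step, say $s_1$, is (β). The other has as its top the abstraction feeding the first input of $b$. The union of the sites is thus $E^\flat$, where $E=\Lambda(d)g$. We have $s_1=\beta_E$ and $s_2=s^\flat$, where $s:E\Rightarrow E'=\Lambda(d')$ is of type (ν) or (ξ). Now $s^\circ$ is an identity or a step, and $\beta_{E'}$ is a step. Equation (5) gives the required equality of composites.

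*(iii) The box $b$ is an abstraction, and one step, say $s_1$, is (ν) with top $b$.* The union of the sites is a diagram $E=\Lambda(d)g$. The targets $E_1,E_2$ of the two steps have the same form, and $s_1^\circ=1$.

If $s_2$ is another (ν)-step with top $b$, then $s_2^\circ=1$. Otherwise $s_2$ takes place in $d$ or in $g$. In that case $s_2^\circ$ is the same step performed in $E^\circ=d(g\otimes1)$, by (5) and interchange.

Any diagram $E'=\Lambda(d')g'$ reduces to $\Lambda(E'^\circ)$ by (ν)-steps, which absorb the boxes of $g'$ from last to first. So we obtain two sequences
$$E\overset{s_1}\Rightarrow E_1\Rightarrow\cdots\Rightarrow\Lambda(E^\circ)\Rightarrow\Lambda(E_2^\circ),\qquad E\overset{s_2}\Rightarrow E_2\Rightarrow\cdots\Rightarrow\Lambda(E_2^\circ).$$
The last arrow of the first sequence is (ξ) applied to $s_2^\circ$. It is omitted when $s_2$ is (ν) with top $b$. Both composites $\gamma$ satisfy $\gamma^\circ=s_2^\circ$, so they are equal.

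By Lemma 1, the steps generate a thin congruence, which is preserved by $\otimes$. Let $\overline{\mathcal D}$ be the quotient. By (ξ), the operation $\Lambda$ descends to its 1-cells. By (β) and (ν), it satisfies
$$\Lambda(d)^\flat=d,\qquad\Lambda(d)g=\Lambda(d(g\otimes1)).\tag{6}$$
The functor $(-)^\flat$ is still an equivalence.

**Step 4: splitting idempotents.** Let $\mathcal W$ have objects $(A,p)$, where $p:A\to A$ in $\overline{\mathcal D}$ satisfies $p^2=p$ and $p\cong1$. Define $\mathcal W((A,p),(B,q))$ to be the full subcategory of $\overline{\mathcal D}(A,B)$ on the 1-cells $f$ with $qfp=f$.

The functor $\Phi=q(-)p$ is an idempotent equivalence. If $\alpha$ is a 2-cell between fixed 1-cells, then $\Phi\Phi\alpha=\Phi\alpha$ and faithfulness give $\Phi\alpha=\alpha$. Hence $\mathcal W$ is a 2-category, with $p$ as the identity of $(A,p)$.

It is a $\mathbf{Cat}$-enriched permutative category, with $(A,p)\otimes(B,q)=(AB,p\otimes q)$ and symmetry $\sigma(p\otimes q)$. The inclusion $A\mapsto(A,1)$ is strict symmetric monoidal and fully faithful. The 1-cell $p$ gives an equivalence $(A,p)\simeq(A,1)$.

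Thus the objects with nonempty underlying word form a strictly associative almost strict 2-category $\mathcal L$. It is symmetric monoidally biequivalent to $\mathcal K$.

It remains to construct strict internal homs. For $(B,q),(C,t)\in\mathcal L$, put
$$h=\Lambda\big(t\,\mathrm{ev}\,(1\otimes q)\big):[B,C]\to[B,C].$$
By (6), for every $f:A\to[B,C]$,
$$hf=\Lambda\big(tf^\flat(1\otimes q)\big).\tag{7}$$
Taking $f=h$ gives $h^2=h$. Also $h^\flat\cong\mathrm{ev}=1^\flat$, so $h\cong1$. Thus $([B,C],h)\in\mathcal L$. We claim that $(-)^\flat$ restricts to an isomorphism
$$\mathcal W\big((A,p),([B,C],h)\big)\cong\mathcal W\big((A,p)\otimes(B,q),(C,t)\big).\tag{8}$$

If $hfp=f$, then (6) and (7) give $tf^\flat(p\otimes q)=f^\flat$ and $\Lambda(f^\flat)=hf=f$. Conversely, if $td(p\otimes q)=d$, they give $h\Lambda(d)p=\Lambda(d)$ and $\Lambda(d)^\flat=d$. So (8) is bijective on objects. It is fully faithful because $(-)^\flat$ is.

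The isomorphism (8) is induced by the evaluation 1-cell $h^\flat$ of $\mathcal L$, so it is 2-natural in $(A,p)$. By the enriched Yoneda lemma, the internal hom extends uniquely to a 2-functor making (8) 2-natural in all three variables. ∎

## 6. Optimality

**Proof of Theorem B(1).** Suppose that such an object $I$ exists. By the two unit isomorphisms, every 2-cell in $\mathcal C(I\boxtimes I,I\boxtimes I)$ has the form $\alpha\boxtimes1$, and also the form $1\boxtimes\alpha'$. Cells of these two forms commute under horizontal composition, because $\boxtimes$ is a 2-functor. So horizontal composition in $\mathcal C(I,I)$ is strictly commutative. This is the Eckmann–Hilton argument.

By (G2), $\mathcal C$ has bicategorical direct sums. Every object $A$ therefore has a doubling endomorphism
$$D_A:A\to A\oplus A\to A,$$
with an automorphism $\tau_A$ induced by exchanging the summands. Commutativity gives
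$$\tau_I*D_I=D_I*\tau_I.\tag{9}$$

A pseudofunctor $\mathcal C\to\mathbf{Perm}$ that preserves finite bicategorical coproducts preserves the zero object and the injections. It hence also preserves the projections $(1,0)$ and $(0,1)$. So it preserves the pairs $(D_A,\tau_A)$ up to isomorphism.

Apply this to $-\boxtimes S'$ followed by a biequivalence $\mathcal C\to\mathbf{Perm}$, where $S'$ corresponds to $S$. This pseudofunctor sends $I$ to an object equivalent to $S$. Equation (9) therefore holds for $(D_S,\tau_S)$.

In $\mathbf{Perm}$ we have $D_S(n)=n+n$, and $\tau_S$ exchanges the two blocks. At the object $1$, the two sides of (9) are the permutations $(13)(24)$ and $(12)(34)$. These differ, which is a contradiction. ∎

**Proof of Theorem B(2).** Put $B=S\times S$. Suppose that $T\simeq-\otimes B$ has a right 2-adjoint $R$.

Call a category indiscrete if it has exactly one morphism between any two objects. If $M$ is an indiscrete permutative category, then $\mathbf{Perm}(A,M)$ is the indiscrete category on the set of all functions $\operatorname{Ob}A\to\operatorname{Ob}M$.

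Let $M$ be the indiscrete permutative category on the monoid $\mathbb Z/2$. Then
$$RM\simeq\mathbf{Perm}(S,RM)\cong\mathbf{Perm}(TS,M),$$
so $RM$ is indiscrete. A 1-cell $A\to RM$ is therefore determined by its composites with all 1-cells $a:S\to A$.

By adjunction, a 1-cell $TA\to M$ is determined by its composites with all the $Ta$. Such a 1-cell is an arbitrary function $\operatorname{Ob}TA\to\mathbb Z/2$. So every object of $TA$ lies in the image of some $Ta$. Consequently every object of $A\otimes B$ is isomorphic to one in the image of some $a\otimes1:S\otimes B\to A\otimes B$.

Take $A=B$, whose objects are vectors in $\mathbb N^2$. The bilinear map $(v,w)\mapsto vw^{\mathsf T}$ induces a functor from $A\otimes B$ to the discrete permutative category of $2\times2$ matrices over $\mathbb N$. Every object in the image of $a\otimes1$ goes to a matrix of the form $a(1)w^{\mathsf T}$, which has rank at most one. But $e_1.e_1+e_2.e_2$ goes to the identity matrix. This is a contradiction. ∎

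**Remark.** The models in Theorems A and C are different, and I do not claim that one model is both strictly closed and strictly distributive. I also leave open whether the associator alone can be made invertible on $\mathbf{Perm}$ itself while keeping a 2-functorial tensor product.
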